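\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\def \RR {\mathbb R}
\def \EE {\mathbb E}
\def \PP {\mathbb P}
\def \E {\mathcal E}
\def \F {\mathcal F}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{An elementary proof of the isomorphic slicing theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that every centrally symmetric convex body in
$\RR^n$ lies within distance $72$ of a centrally symmetric convex
body whose isotropic constant is less than $85$. The idea is to
minimize the determinant of the covariance among log-concave
densities with a Lipschitz logarithm, and to compare the minimizer
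with its products with other such densities. The only geometric
result we quote is that convolution preserves log-concavity.
\end{abstract}

\section{Introduction}

By a ``body'' we mean a compact convex set $K \subset \RR^n$ with
non-empty interior such that $K = -K$. The Euclidean structure of
$\RR^n$ is written $\langle \cdot, \cdot \rangle$ and $|\cdot|$.
For a non-negative function $f$ with $0 < \int f < \infty$, let
$\Cov(f)$ be the covariance matrix of the probability density
$f / \int f$, and put $\Cov(K) = \Cov(1_K)$. The isotropic constant
of $K$ is the linear invariant
$$ L_K = \frac{\det \Cov(K)^{1/(2n)}}{\Vol(K)^{1/n}}; $$
see \cite{MP} for background. Closeness of two bodies is measured by
$$ d_G(K,T) = \inf \left\{ ab \ ; \ a, b > 0, \ \tfrac{1}{a} K
\subset T \subset bK \right\}. $$
The Banach-Mazur distance $d_{BM}(K,T)$ is the infimum of
$d_G(K, \cdot)$ over the linear images of $T$, so $d_{BM} \leq d_G$.

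\medskip Bourgain's slicing problem asked for a universal bound on
$L_K$. Its isomorphic version allows $K$ to be replaced first by a
nearby body. The main theorem of Klartag's paper \cite{K1} states
that for $n \geq 2$ and any body $K \subset \RR^n$ there is a body
$T$ with $d_{BM}(K,T) < c_1 \log n$ and $L_T < c_2$, where
$c_1, c_2$ are universal. We prove it in the following stronger
form, without the logarithm.

\begin{theorem}
Let $K \subset \RR^n$ be a centrally symmetric convex body. Then
some centrally symmetric convex body $T \subset \RR^n$ satisfies
$$ d_G(K,T) \leq 72 \qquad \text{and} \qquad L_T < 85. $$
\label{main}
\end{theorem}

This statement is known, and our contribution is the proof. The
argument of \cite{K1} rests on Pisier's estimate for the Rademacher
projection and on the Alexandrov-Fenchel inequalities. Klartag later
removed the logarithm \cite{K2}, by combining the logarithmic
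Laplace transform with the Bourgain-Milman inequality \cite{BM}. (He
obtained distance $1 + \varepsilon$, with a body $T$ that need not
be symmetric.) Giannopoulos, Paouris and Vritsiou \cite{GPV} showed
that this method, together with a chain of covering estimates,
also yields the Bourgain-Milman inequality that it needs.

One may now even take $T = K$, since Klartag and Lehec \cite{KL1}
solved the slicing problem, using a bound of Guan \cite{G}. Further
proofs appear in \cite{Bi}, \cite{Br}, \cite{KL2} and \cite{KM}. The
short argument of \cite{KL2} starts from a strong thin-shell
inequality and uses stochastic localization. The simplest complete
proof we know is that of Kipp and E.~Milman \cite{KM}. It
differentiates the Monge-Amp\`ere equation of the Brenier map twice,
and relies on Caffarelli's regularity and contraction theorems and
on the Gaussian Poincar\'e inequality.

\medskip Our proof does not give $T = K$, but it needs none of
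these tools. Apart from Pr\'ekopa's theorem on convolutions, it uses
only calculus and linear algebra. Among log-concave functions whose
logarithm is $1$-Lipschitz in the norm of $K$, take one, $f$, whose
covariance has nearly minimal determinant. Multiplying $f$ by a
translate of another function $g$ of this kind changes the Lipschitz
constant by a bounded factor. For a suitable translate it also
reduces the covariance to $(\Cov(f)^{-1} + \Cov(g)^{-1})^{-1}$, in
the sense of determinants. By minimality, $\Cov(g)$ cannot be much
smaller than $\Cov(f)$ in many directions. We apply this to the
exponential tilts of $e^{-\|x\|}$. The barycenters of the tilts must
then sweep out a large volume, and this bounds $\det \Cov(f)$ in
terms of $\Vol(K)$.

This use of a minimizer is, to our knowledge, new. The other
ingredients are borrowed. The plan of building a function and
passing to a body by Ball's construction \cite{Ba} is that of
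\cite{K1}, where symmetrization by convolution also appears. Tilts
and the change of variables given by their barycenters come from
\cite{K2}. Our Gaussian change of variables is a form of Moreau's
decomposition \cite{Mo}. It plays the role of the entropy
computation in \cite[Section 3]{KL2}, where the covariance of the
tilts is controlled by the thin-shell inequality instead. Extremal
bodies were applied to the slicing problem in \cite{BKM}, and
comparing a minimizer with its conditioned versions is a familiar
device in other settings, e.g. \cite{GGMT}.

\medskip Section \ref{concave} contains two standard lemmas, with
proofs. Theorem \ref{main} is proved in Section \ref{function}, and
two consequences are recorded in Section \ref{consequence}. We write
$I$ for the identity matrix, and $A \leq B$ when $B - A$ is positive
semi-definite.

\section{Positive log-concave functions}
\label{concave}

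All log-concave functions below have the form $f = e^{-V}$ with
$V : \RR^n \rightarrow \RR$ convex, and are integrable. Such a
function is continuous and decays exponentially, and $\Cov(f)$ is
positive definite. Pr\'ekopa's theorem \cite{Pr} says that the
convolution of two integrable log-concave functions is log-concave.

Our first lemma is a version of the least squares estimate from
statistics.

\begin{lemma}
Let $f, g$ be log-concave, with $A = \Cov(f)$ and $B = \Cov(g)$.
Then for some $z \in \RR^n$ the function $f_z(x) = f(x) g(x-z)$
satisfies
$$ \det \Cov(f_z) \leq \frac{1}{\det (A^{-1} + B^{-1})}. $$
\label{product}
\end{lemma}

\emph{Proof:} Let $X, Y$ be independent, with densities proportional
to $f$ and $g$. The conditional density of $X$ given $X - Y = z$ is
proportional to $f_z$. Put $M = (A^{-1} + B^{-1})^{-1}$ and
$$ W = M (A^{-1} X + B^{-1} Y) = X - M B^{-1} (X - Y). $$
The first expression shows that $\Cov(W) = M$. The second shows that
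$W$ and $X$ have the same conditional covariance given $X - Y$. Hence
$$ \EE \Cov(X \mid X - Y) = \EE \Cov(W \mid X - Y) \leq \Cov(W) = M, $$
and so $\Tr (M^{-1} \Cov(f_z)) \leq n$ for some $z$. By the
arithmetic-geometric means inequality, $\det \Cov(f_z) \leq \det M$.
\hfill $\square$

\medskip The second lemma turns a function into a body. It is due to
Ball \cite{Ba} (see also \cite{MP}), and we reproduce the classical
argument for the reader's convenience.

\begin{lemma}
Let $h$ be even and log-concave with $h(0) = 1$. For $x \neq 0$ put
$$ \rho(x) = \left( n \int_0^{\infty} h(rx) r^{n-1} dr \right)^{1/n}. $$
Then $1/\rho$, extended by zero at the origin, is a norm. Its unit
ball $T$ satisfies $\Vol(T) = \int h$ and $\Cov(T) \leq \Cov(h)$.
\label{ball}
\end{lemma}

\emph{Proof:} Polar coordinates give
$\Vol(T) = \frac{1}{n} \int_{S^{n-1}} \rho^n = \int h$. For
$\theta \in S^{n-1}$ the function $h(r\theta)$ decreases from $1$ to
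$0$, so it equals $\PP(R > r)$ for a random variable $R \geq 0$. Thus
$$ \rho(\theta)^{n+2} = (\EE R^n)^{\frac{n+2}{n}} \leq \EE R^{n+2}
= (n+2) \int_0^{\infty} h(r \theta) r^{n+1} dr. $$
Multiplying by $\langle \theta, y \rangle^2 / (n+2)$ and integrating
over the sphere, we get
$\int_T \langle x,y \rangle^2 dx \leq \int \langle x,y \rangle^2 h(x) dx$
for all $y$. Hence $\Cov(T) \leq \Cov(h)$.

Since $1/\rho$ is even and homogeneous, only the triangle inequality
remains. Let $x, y, x+y \neq 0$, and put $a = \rho(x)$,
$b = \rho(y)$. Define increasing bijections
$r, s : (0,1) \rightarrow (0,\infty)$ by $h(rx) (r^n)' = a^n$ and
$h(sy) (s^n)' = b^n$. Set $t = rs/(r+s)$ and $\lambda = s/(r+s)$.
Then
$$ t (x+y) = \lambda r x + (1-\lambda) s y, \qquad
(t^n)' = \lambda^{n+1} (r^n)' + (1-\lambda)^{n+1} (s^n)'. $$
Log-concavity and the inequalities between the weighted arithmetic,
geometric and harmonic means now yield
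$$ h(t(x+y)) \, (t^n)' \geq \left[ (\lambda a)^{\lambda}
((1-\lambda) b)^{1-\lambda} \right]^n \geq
\left( \frac{1}{a} + \frac{1}{b} \right)^{-n}. $$
Integration over $(0,1)$ gives $1/\rho(x+y) \leq 1/a + 1/b$.
\hfill $\square$

\section{Finding a function with small covariance}
\label{function}

Fix a body $K \subset \RR^n$. Let $\| \cdot \|$ be the norm with
unit ball $K$, let $\| \cdot \|_*$ be the dual norm, and set
$$ Z = \int_{\RR^n} e^{-\|x\|} dx, \qquad \text{so that} \qquad
\int_{\RR^n} e^{-a\|x\|} dx = a^{-n} Z \quad \text{for } a > 0. $$
Denote by $\F_a$ the class of integrable functions $e^{-V}$, where
$V$ is convex and $|V(x) - V(y)| \leq a \|x - y\|$ for all $x,y$.
The next proposition is the heart of the proof.

\begin{proposition}
There is $f \in \F_1$ with $\det \Cov(f) \leq (20^n Z)^2$.
\label{key}
\end{proposition}

\emph{Proof:} Let $m = \inf_{f \in \F_1} \det \Cov(f)$. If $m = 0$
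there is nothing to prove. Otherwise choose $f \in \F_1$ with
$\det \Cov(f) \leq 2m$. Applying a linear map to both $K$ and $f$
multiplies $m$, $\det \Cov(f)$ and $Z^2$ by the same factor. We may
therefore assume that $\Cov(f) = I$, and we must show that
$20^n Z \geq 1$. If $F \in \F_3$ then $F(\cdot/3) \in \F_1$, so
\begin{equation}
\det \Cov(F) \geq \frac{m}{9^n} \geq \frac{1}{2 \cdot 9^n}
\qquad \text{for all } F \in \F_3.
\label{minimal}
\end{equation}

For $\xi$ in $\Omega = \{ \xi \ ; \ \|\xi\|_* < 1 \}$, put
$$ g_{\xi}(x) = e^{\langle \xi, x \rangle - \|x\|}, \qquad
\Lambda(\xi) = \log \int_{\RR^n} g_{\xi}. $$
Differentiation under the integral shows that
$b = b(\xi) = \nabla \Lambda(\xi)$ is the barycenter of $g_{\xi}$,
and that $B = B(\xi) = \nabla^2 \Lambda(\xi)$ equals
$\Cov(g_{\xi})$. We make three observations.

\smallskip First, $g_{\xi} \in \F_2$, so the product of $f$ with any
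translate of $g_{\xi}$ lies in $\F_3$. Lemma \ref{product} and
(\ref{minimal}) give $\det (I + B^{-1}) \leq 2 \cdot 9^n$, that is,
\begin{equation}
\det (I + B) \leq 2 \cdot 9^n \det B.
\label{jacobians}
\end{equation}

Second, by homogeneity $\int g_{\xi}^t = t^{-n} \int g_{\xi}$ for
$t > 0$. Differentiating at $t = 1$, we see that the mean of
$\|x\| - \langle \xi, x \rangle$ with respect to
$g_{\xi} / \int g_{\xi}$ is $n$. By Jensen's inequality,
\begin{equation}
\|b\| - n \leq \langle \xi, b \rangle \leq \tfrac{1}{2} |\xi + b|^2.
\label{barycenter}
\end{equation}

Third, the maps $\xi \mapsto b(\xi)$ and $\xi \mapsto \xi + b(\xi)$
are one-to-one on $\Omega$, being gradients of strictly convex
functions, and the latter is onto $\RR^n$. To see this, let
$\xi \in \partial \Omega$ and choose $v \neq 0$ with
$\langle \xi, v \rangle = \|v\|$. Then
$\langle \xi, x \rangle - \|x\| \geq -2$ on $K + [0,\infty) v$, a
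set of infinite volume. By Fatou's lemma,
$\Lambda \rightarrow \infty$ at $\partial \Omega$. So for any
$y \in \RR^n$ the function $\Lambda(\xi) + |\xi - y|^2/2$ attains a
minimum in $\Omega$, and there $\xi + b(\xi) = y$.

\smallskip Now substitute $y = \xi + b(\xi)$ in the Gaussian
integral, use (\ref{jacobians}) and (\ref{barycenter}), and then
substitute $x = b(\xi)$:
\begin{align*}
(2 \pi)^{n/2} & = \int_{\Omega} e^{-|\xi + b|^2/2} \det (I + B) \, d\xi \\
& \leq 2 (9e)^n \int_{\Omega} e^{-\|b\|} \det B \, d\xi
\ \leq \ 2 (9e)^n \int_{\RR^n} e^{-\|x\|} dx \ = \ 2 (9e)^n Z.
\end{align*}
Since $9e/\sqrt{2\pi} < 10$, we obtain $20^n Z \geq 1$.
\hfill $\square$

\medskip The function $f$ need not be even, and it may decay too
slowly. One more product and a convolution correct both defects.

\begin{corollary}
There is an even log-concave function $h$ with $h(0) = 1$ such that
$\det \Cov(h) \leq 2^n (20^n Z)^2$ and
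\begin{equation}
e^{-3 \|x\|} \leq h(x) \leq 12^n e^{-\|x\|/2} \qquad
\text{for all } x \in \RR^n.
\label{sandwich}
\end{equation}
\label{even}
\end{corollary}

\emph{Proof:} Apply Lemma \ref{product} to the function $f = e^{-V}$
of Proposition \ref{key} and to $g(x) = e^{-2\|x\|}$. We obtain a
point $z$ with $\det \Cov(f_z) \leq \det \Cov(f)$. The function
$$ U(x) = V(x+z) - V(z) + 2 \|x\| $$
is convex and $3$-Lipschitz with respect to $\| \cdot \|$, and
$\|x\| \leq U(x) \leq 3 \|x\|$. Also, $e^{-U}$ is a multiple of a
translate of $f_z$. Define
$$ H(x) = \int_{\RR^n} e^{-U(y) - U(y-x)} dy, \qquad h = H / H(0). $$
By Pr\'ekopa's theorem $h$ is log-concave. It is proportional to the
density of the difference of two independent random vectors with
density proportional to $e^{-U}$. Hence it is even, and
$\Cov(h) = 2 \Cov(f_z)$, which gives the bound on the determinant.

The lower bound in (\ref{sandwich}) follows from
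$U(y-x) \leq U(y) + 3\|x\|$. For the upper bound, note that
$U(y) + U(y-x) \geq \|y\| + \|y-x\| \geq (\|x\| + \|y\|)/2$. Thus
$H(x) \leq 2^n Z e^{-\|x\|/2}$, while
$H(0) \geq \int e^{-6\|y\|} dy = 6^{-n} Z$. \hfill $\square$

\medskip \emph{Proof of Theorem \ref{main}:} Let $T$ be the body
that Lemma \ref{ball} assigns to the function $h$ of Corollary
\ref{even}, and put $\kappa = (n!)^{1/n}$. Since
$n \int_0^{\infty} e^{-ar} r^{n-1} dr = (\kappa/a)^n$, the bounds
(\ref{sandwich}) give $\kappa/3 \leq \rho(x) \leq 24 \kappa$
whenever $\|x\| = 1$. Therefore
$$ \tfrac{\kappa}{3} K \subset T \subset 24 \kappa K, $$
and $d_G(K,T) \leq 72$. Moreover, $\Vol(T) = \int h \geq 3^{-n} Z$
and $\Cov(T) \leq \Cov(h)$, so
$$ L_T \leq \frac{\sqrt{2} \cdot 20 \, Z^{1/n}}{Z^{1/n}/3}
= 60 \sqrt{2} < 85. $$
\hfill $\square$

\section{Two consequences}
\label{consequence}

The quasi-convex case, which is treated separately in \cite{K1}, is
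immediate because the distance in Theorem \ref{main} is bounded.

\begin{corollary}
Let $K = -K \subset \RR^n$ be a compact set with non-empty interior
such that $\conv(K) \subset AK$ for some $A \geq 1$. Then there is a
body $T$ with $d_G(K,T) \leq 72 A$ and $L_T < 85$.
\end{corollary}

\emph{Proof:} Apply Theorem \ref{main} to $\conv(K)$, and use
$K \subset \conv(K) \subset AK$. \hfill $\square$

\medskip We have made no use of $M$-ellipsoids, so we also obtain
a short proof of V.~Milman's theorem on their existence \cite{M}. The
deduction is the standard one (see \cite{MP}).

\begin{corollary}
There is a universal constant $c > 0$ such that for every body
$K \subset \RR^n$, some centered ellipsoid $\E$ satisfies
$\Vol(\E) = \Vol(K)$ and $\Vol(K \cap \E) \geq c^n \Vol(K)$.
\end{corollary}

\emph{Proof:} Take $T$ from Theorem \ref{main}, scaled so that
$K \subset T \subset 72 K$. After a linear map, $\Vol(T) = 1$ and
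$\Cov(T) = L_T^2 I$. Let $D$ be the centered Euclidean ball of radius
$85 \sqrt{2n}$. Then $\Vol(D) \leq C^n$ for a universal
$C \geq 1$, and $\Vol(T \cap D) \geq 1/2$ by Markov's inequality.
Choose $\E = tD$ with $\Vol(\E) = \Vol(K)$. As
$\Vol(K) \geq 72^{-n}$, we have $t \geq 1/(72C)$. Hence
$K \cap \E$ contains $(T \cap D)/(72C)$, whose volume is at least
$(144 C)^{-n}$. Since $\Vol(K) \leq 1$, the claim follows.
\hfill $\square$

\end{document}
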